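\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\dH}{d_{H^+}}

\begin{document}

\title{A sharp criterion for the equidistribution of horocycles\\ on geometrically finite surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on the cusps of a geometrically finite surface of variable negative curvature for all its non-closed non-wandering horocycles to equidistribute. The Patterson--Sullivan measure may be infinite. As a consequence, the Dani--Smillie theorem extends to finite area surfaces with curvature in $[-4,-1]$, and the constant $4$ is optimal. For smooth averages, the criterion is exact in every dimension.
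\end{abstract}

\section*{Introduction}

This article is about the distribution of individual horocycles on a geometrically finite surface whose curvature is negative and variable.

On a hyperbolic surface of finite area, every non-closed horocycle equidistributes towards the Liouville measure. This is due to Furstenberg \cite{Fu} in the compact case and to Dani and Smillie \cite{DS} in general. In infinite area the relevant invariant measure is infinite \cite{Bu,Ro}, and one studies quotients of integrals. Burger \cite{Bu} treated convex-cocompact surfaces with large critical exponent. Schapira \cite{S1} treated all geometrically finite hyperbolic surfaces, as a special case of results in variable curvature which we now recall.

Let $S=\Gamma\backslash X$ be a non-elementary geometrically finite surface with curvature at most $-1$ and finite critical exponent $\delta$. Fix $o\in X$ and put $|\gamma|=d(o,\gamma o)$. For a maximal parabolic subgroup $\Pi$, with critical exponent $\delta_\Pi$, put
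$$A_\Pi(R)=\#\{p\in\Pi:\ |p|\le R\}.$$
Let $\E\subset T^1S$ be the non-wandering set of the horocyclic foliation, and $\E_R$ the union of its non-compact leaves. The Patterson measure defines a transverse invariant measure $\mu$. Its product with a continuous family $\alpha$ of measures on the leaves, such as arc length, is a measure $\mu\circ\alpha$ on $T^1S$. For the conditional measures $\mu^{ps}$ of the Patterson--Sullivan measure $m_{PS}$, this product is $m_{PS}$. Let $B^+(u,r)$ denote the Hamenst\"adt ball in the leaf of $u$. Schapira assumes that every cusp satisfies
\begin{equation}\tag{$*$}
A_\Pi(R)\asymp e^{\delta_\Pi R}.
\end{equation}
She proves that, for all $u\in\E_R$ and $\psi,\varphi\in C_c(T^1S)$ with $\int\varphi\,d(\mu\circ\alpha)\neq0$,
\begin{align}
\frac{\int_{B^+(u,r)}\psi\,d\alpha}{\int_{B^+(u,r)}\varphi\,d\alpha}
&\longrightarrow\frac{\int\psi\,d(\mu\circ\alpha)}{\int\varphi\,d(\mu\circ\alpha)},\label{ratio}\\
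M_{r,u}(\psi):=\frac1{\mu^{ps}(B^+(u,r))}\int_{B^+(u,r)}\psi\,d\mu^{ps}
&\longrightarrow\frac{\int\psi\,dm_{PS}}{\|m_{PS}\|}\label{ps}
\end{align}
as $r\to\infty$.

In constant curvature these results have since been extended to half-horocycles \cite{S3} and to higher dimension \cite{MO}, and they have been refined and made effective \cite{MS,Ed,TW}. In variable curvature, Choi and Kim \cite{CK} recently removed the finiteness of $m_{PS}$ from Roblin's classification of invariant measures. To our knowledge, hypothesis $(*)$ has not been weakened.

One might expect $(*)$ to be merely technical, and the finiteness of $m_{PS}$, or at least the gap $\delta_\Pi<\delta$, to be enough. We show that this is false, and we find the exact hypothesis for each of (\ref{ratio}) and (\ref{ps}). The first is a divergence condition,
\begin{equation}\tag{D}
\sup_{k}\ \liminf_{R\to\infty}\ \sum_{\gamma\in\Gamma,\ |\gamma|\le k}\frac{A_\Pi(R-|\gamma|)}{A_\Pi(R)}=+\infty .
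\end{equation}
The second is a uniform gap condition,
\begin{equation}\tag{G}
\exists\, s<\delta,\ \exists\, C,\quad A_\Pi(R+t)\le Ce^{st}A_\Pi(R)\quad\text{for all }R,t\ge0 .
\end{equation}
By \cite{DOP}, $(*)$ implies $\delta_\Pi<\delta$, and hence (G). In turn (G) implies (D), because $\sum_\gamma e^{-s|\gamma|}=\infty$ for $s<\delta$.

\medskip\noindent
{\bf Theorem \ref{thmratio}.} {\em If every cusp satisfies {\rm(D)}, then $\Gamma$ is divergent and (\ref{ratio}) holds for every $u\in\E_R$.}

\medskip\noindent
{\bf Theorem \ref{thmps}.} {\em If every cusp satisfies {\rm(G)}, then $m_{PS}$ is finite and (\ref{ps}) holds for every $u\in\E_R$.}

\medskip\noindent
{\bf Theorem \ref{thmconv}.} {\em Let $\Gamma$ be divergent. If some cusp violates {\rm(D)}, then (\ref{ratio}) fails for a residual set of $u\in\E$. If some cusp violates {\rm(G)}, then for a residual set of $u\in\E$ the averages $M_{r,u}$ lose all their mass along a sequence of radii.}

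\medskip
When $\Gamma$ is convergent, no invariant measure is carried by $\E_R$, so there is no limit to aim for. In the first two theorems the balls can be replaced by arbitrary recurrent arcs containing $u$, one-sided or not. Theorem \ref{thmratio} also covers surfaces for which $m_{PS}$ is infinite (Corollary \ref{regular}). In finite area we obtain a sharp pinching constant.

\medskip\noindent
{\bf Theorem \ref{thmpinch}.} {\em Both (\ref{ratio}) and (\ref{ps}) hold on every finite area surface with curvature in $[-4,-1]$. For every $a>2$, both fail on some finite area surface with curvature in $[-a^2,-1]$, although $\delta_\Pi<\delta$ and $m_{PS}$ is finite.}

\medskip
Finally, (D) is the exact criterion in every dimension when the ball is replaced by a weight with polynomial decay (Theorem \ref{thmdim}). We do not prove equidistribution of the balls themselves in dimension at least three, and we give no rate of convergence.

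As in \cite{S1}, we take limits of transverse counting measures and apply the classification of invariant measures. The difficulty is to show that a limit does not charge closed horocycles. In \cite{S1} this is deduced from non-divergence, which is false in our generality. We show instead that a limit which charges closed horocycles must also charge shorter ones, so heavily that under (D) it cannot be locally finite.

Comparing a cusp excursion with the part of the orbit that precedes it is the classical idea behind non-divergence, used in \cite{DS,S2}. Our cusp estimates are variants of the shadow lemmas of \cite{SV,S2}. Das, Simmons and Urba\'nski \cite[\S17.4]{DSU} relate growth conditions like (G) to the doubling property of the Patterson measure. Cusps with oscillating curvature, and the threshold $4$, appear for volume growth in \cite{DPPS}.

Section \ref{sec1} contains the preliminaries. Theorems \ref{thmratio} and \ref{thmps} are proved in Sections \ref{sec2} and \ref{sec3}, and their converses in Section \ref{sec4}. Section \ref{sec5} deals with examples and Section \ref{sec6} with higher dimension.

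\section{Preliminaries}\label{sec1}

Throughout, $S=\Gamma\backslash X$ is complete with sectional curvature at most $-1$, the group $\Gamma$ is non-elementary and geometrically finite, and $\delta<\infty$. The manifold $S$ is a surface except in Section \ref{sec6}. In the present section, the dimension is used only where this is stated.

Unless otherwise indicated, the constants in $O(1)$ and $\asymp$ depend only on $S$ and on the choices made in \S\ref{s11}. We fix one such constant $c\ge1$, large enough for Lemmas \ref{shell} and \ref{cusp}.

\subsection{Geometrically finite surfaces}\label{s11}

Write $\overline X=X\cup\partial X$ and $\beta_\xi(x,y)=\lim_{z\to\xi}\big(d(x,z)-d(y,z)\big)$. Geodesics joining two disjoint compact subsets of $\overline X$ pass at bounded distance from $o$. So if $x,\xi$ lie in one of these sets and $y$ in the other, then
\begin{equation}\label{far}
d(x,y)=d(o,x)+d(o,y)+O(1),\qquad \beta_\xi(y,o)=d(o,y)+O(1),
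\end{equation}
with constants depending on the two sets.

We recall some standard facts, from \cite{Bo} and \cite[Chapter 1]{Ro}. The limit set $\Lambda$ is the disjoint union of the radial set $\Lambda_R$ and of a set $\Lambda_P$ made of finitely many orbits of parabolic points. Choose one point $\omega$ in each of these orbits, and call it a {\em cusp}. Let $\Pi$ be its stabiliser, and put $A=A_\Pi$ and $b=\beta_\omega(\cdot,o)$. The dependence on $\omega$ is left implicit.

The group $\Pi$ preserves $b$ and acts properly on $\overline X\setminus\{\omega\}$. There is a compact set $\CC\subset\overline X\setminus\{\omega\}$, containing $o$, whose $\Pi$-translates cover $(\Gamma o\cup\Lambda)\setminus\{\omega\}$. Fix a Borel set $\D\subset\CC\cap\partial X$ whose $\Pi$-translates are disjoint and cover $\Lambda\setminus\{\omega\}$. In dimension two $\Pi$ is cyclic. We then identify $\partial X\setminus\{\omega\}$ with $\R$ so that a generator $p_0$ acts by $y\mapsto y+1$, and we take $\D=[0,1)$.

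For large $N$ the horoballs $\gamma\{b<-N\}$, $\gamma\in\Gamma/\Pi$, are disjoint. Consequently,
\begin{equation}\label{locfin}
\text{for all $z\in X$ and $k\in\R$, only finitely many $\gamma\in\Gamma/\Pi$ satisfy $b(\gamma^{-1}z)\le k$.}
\end{equation}
Let $Y_N\subset T^1S$ be the set of vectors based in the image of $\{b<-N\}$ for some cusp. The sets $Y_N$ leave every compact set as $N\to\infty$. If $\Omega$ is the non-wandering set of the geodesic flow $(g^t)$, then $\Omega\setminus Y_N$ is compact.

\begin{lem}\label{shell}
The numbers $|p|$, $p\in\Pi$, have bounded gaps, and for $R\ge c$,
$$\#\{p\in\Pi:\ R-c<|p|\le R\}\ge A(R)/2 .$$
\end{lem}

\begin{proof}
The powers of one non-trivial element give the first claim. Let $z_t$ be the point of $[o\,\omega)$ at distance $t$ from $o$. The triangle $(o,po,\omega)$ is thin and $b(po)=b(o)$, so $d(z_t,pz_t)=O(1)$ for $t\ge|p|/2$. Hence $|pp'|\le\max(|p|,|p'|)+c'$ for a constant $c'$.

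Given $R\ge0$, choose $p_1$ with $R+c'<|p_1|\le R+O(1)$. The set $\{|p|\le R\}$ and its translate by $p_1$ are disjoint, and both lie in $\{|p|\le R+O(1)\}$. Thus $A(R+c)\ge2A(R)$.
\end{proof}

\subsection{The horocyclic foliation}

Let $\pi$ be the base point projection, and $v^\pm$ the endpoints of the geodesic of $v\in T^1X$. The set $\E$ consists of the vectors with $v^-\in\Lambda$, and $\E_R$ of those with $v^-\in\Lambda_R$. Put $h_v=\beta_{v^-}(\cdot,\pi v)$. The strong unstable leaf of $u$ is $H^+(u)=\{v:h_v=h_u\}$. It carries the Hamenst\"adt distance \cite{HP}
$$\dH(v,w)=\exp\tfrac12\big(\beta_{v^+}(z,\pi v)+\beta_{w^+}(z,\pi w)\big)
=\lim_{t\to\infty}e^{\frac12d(\pi g^tv,\pi g^tw)-t},$$
where $z$ is any point of $(v^+w^+)$. For $t=\log\dH(v,w)$, the vectors $g^{-t}v$ and $g^{-t}w$ are based within $O(1)$ of the centre of the thin triangle $(v^-,v^+,w^+)$. Therefore
\begin{equation}\label{ham}
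d(\pi v,\pi w)=2\log^+\dH(v,w)+O(1)=\beta_{w^+}(\pi v,\pi w)+O(1).
\end{equation}

In dimension two, a geodesic normal to a horocycle meets it only once. So the distance from a point of the horocycle increases strictly along it in both directions. It follows that the balls $B^+(u,r)$ are arcs, and that $|p_0^m|$ is a strictly increasing function of $|m|$. By an {\em arc} we always mean a bounded interval in a leaf of $T^1X$.

The space of leaves is the space $\HH$ of functions $h=\beta_\xi(\cdot,o)+t$, which we identify with the pairs $(\xi,t)\in\partial X\times\R$. The group acts by $\gamma h=h\circ\gamma^{-1}$, so that
$$\gamma^{-1}h=(\gamma^{-1}\xi,\ h(\gamma o)).$$
Transverse invariant measures are the $\Gamma$-invariant Radon measures on $\HH$. Let $(\nu_x)$ be a Patterson density; its support is $\Lambda$. Put
$$d\mu(\xi,t)=e^{\delta t}\,d\nu_o(\xi)\,dt,\qquad d\mu^{ps}(v)=e^{\delta\beta_{v^+}(z,\pi v)}\,d\nu_z(v^+),$$
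the second expression being independent of $z\in X$. If $\Gamma$ is divergent, that is $\sum e^{-\delta|\gamma|}=\infty$, then the density is unique up to a scalar and $\nu_o(\Lambda_P)=0$ \cite{Ro}.

\begin{theo}[Roblin, Choi--Kim]\label{class}
Assume that the lengths of the closed geodesics generate a dense subgroup of $\R$. If a non-zero $\Gamma$-invariant Radon measure on $\HH$ gives full measure to $\Lambda_R\times\R$, then $\Gamma$ is divergent and this measure is a multiple of $\mu$.
\end{theo}

This is proved in \cite[Chapter 6]{Ro} when $m_{PS}$ is finite, and in the preprint \cite[Theorems 1.7 and 1.10]{CK} in general. The assumption on lengths holds on surfaces \cite{Da}.

A {\em Haar system} is a $\Gamma$-equivariant family $\alpha=(\alpha_h)$ of Radon measures on the leaves such that $h\mapsto\alpha_h(\tilde\psi)$ is continuous for all $\tilde\psi\in C_c(T^1X)$. Arc length and $\mu^{ps}$ are examples. Every $\psi\in C_c(T^1S)$ lifts to $\sum_\gamma\tilde\psi\circ\gamma^{-1}$ for some $\tilde\psi\in C_c(T^1X)$, which can be taken non-negative if $\psi$ is. Put $\hat\psi(h)=\alpha_h(\tilde\psi)$. Then $\hat\psi\in C_c(\HH)$, and by definition
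$$\int\psi\,d(\mu\circ\alpha)=\mu(\hat\psi).$$
If no $\alpha_h$ vanishes, every non-negative $f\in C_c(\HH)$ is of the form $\hat\psi$ with $\psi\ge0$. Indeed, choose $\chi\ge0$ in $C_c(T^1X)$ with $\alpha_h(\chi)>0$ on the support of $f$, and take $\tilde\psi(v)=\chi(v)f(h_v)/\alpha_{h_v}(\chi)$.

\begin{lem}\label{walk}
There is $s_0>0$ with the following property. For $h\in\HH$, let $G_h=\{\gamma:|h(\gamma o)|<s_0\}$. If $h(\gamma o)<s_0$ for some $\gamma$, then $G_h$ is non-empty. If $h$ is centred at a radial point, then $G_h$ is infinite.
\end{lem}

\begin{proof}
Take hyperbolic elements $\gamma_1,\gamma_2$ with no common fixed point, and $s_0>|\gamma_1|,|\gamma_2|$. The sequence $(h(\gamma\gamma_i^no))_{n\in\mathbb Z}$ is unbounded above and has steps smaller than $s_0$. So $h(\gamma o)<s_0$ implies $\gamma\in G_h\langle\gamma_1\rangle\cap G_h\langle\gamma_2\rangle$. This intersection is finite if $G_h$ is. At a radial point, infinitely many $\gamma$ satisfy $h(\gamma o)<s_0$.
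\end{proof}

We put $\K_0=\partial X\times[-s_0,s_0]$.

\subsection{Counting measures}

Fix $u\in T^1X$ with $\xi=u^-\in\Lambda_R$, and put $h=h_u$. For $\gamma\in\Gamma$, let $v_\gamma\in H^+(u)$ be the vector whose geodesic passes through $\gamma o$. Thus $d(\pi v_\gamma,\gamma o)=|h(\gamma o)|$. To a weight $\theta\ge0$ on $H^+(u)$ we attach the measure
$$\sigma_\theta=\sum_{\gamma\in\Gamma}\theta(v_\gamma)\,{\rm Dirac}(\gamma^{-1}h),$$
which is carried by $\Lambda\times\R$. We write $\sigma_I$ when $\theta$ is the indicator function of $I$.

\begin{lem}[dimension two]\label{ends}
Let $I\subset H^+(u)$ be an arc and $s>0$. The number of $\gamma$ such that both $I$ and $H^+(u)\setminus I$ contain a vector based within $s$ of $\gamma o$ is bounded in terms of $s$. Consequently, for $f\in C_c(\HH)$, $\gamma\in\Gamma$ and $\psi\in C_c(T^1S)$,
$$\sigma_I(f\circ\gamma)=\sigma_I(f)+O_{f,\gamma}(1),\qquad \int_I\psi\,d\alpha=\sigma_I(\hat\psi)+O_{\psi,\alpha}(1),$$
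uniformly in $I$.
\end{lem}

\begin{proof}
An endpoint of $I$ lies between the two vectors, so it is based within $3s$ of $\gamma o$. A ball of radius $3s$ contains a bounded number of orbit points. This proves the first claim.

The difference $\sigma_I(f\circ\gamma)-\sigma_I(f)$ involves only the $\gamma'$ for which $h(\gamma'o)$ is bounded and exactly one of $v_{\gamma'}$, $v_{\gamma'\gamma}$ lies in $I$. Both vectors are based at bounded distance from $\gamma'o$, so there are boundedly many such $\gamma'$. Similarly, $\int_I\tilde\psi\circ\gamma^{-1}d\alpha={\bf 1}_I(v_\gamma)\,\hat\psi(\gamma^{-1}h)$ for all but boundedly many $\gamma$, and both sides are bounded.
\end{proof}

A sequence of arcs $I_n\subset H^+(u)$ is {\em recurrent} if the length of the part of $I_n$ lying over some fixed compact subset of $T^1S$ tends to infinity. By Lemma \ref{ends}, this means that $\sigma_{I_n}(\K)\to\infty$ for some compact $\K\subset\HH$. By Lemma \ref{walk}, the balls $B^+(u,r_n)$ with $r_n\to\infty$ are recurrent.

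\subsection{The passage of a leaf through a cusp}

Fix a cusp $\omega$. Each coset in $\Gamma/\Pi$ has a unique representative $q$ with $q^{-1}\xi\in\D$. Let $Q$ be the set of these representatives. For $q\in Q$, let $w_q\in H^+(u)$ be the vector pointing to $q\omega$, and put
$$T_q=-b(q^{-1}\pi w_q),\qquad W(q,p)=\{v\in H^+(u):\ v^+\in qp\D\}\quad(p\in\Pi).$$
Thus $T_q$ is the depth to which the leaf enters the horoball $q\{b\le0\}$. Note that $(qp)^{-1}\xi\in p^{-1}\D$, so this point is close to $\omega$ exactly when $|p|$ is large.

\begin{lem}\label{cusp}
Let $q\in Q$ and $p\in\Pi$.
\begin{enumerate}
\item[(a)] We have $\big|h(qpo)-(|p|-T_q)\big|\le c$.
\item[(b)] For $v\in H^+(u)$, we have $b(q^{-1}\pi v)=-T_q+2\log^+\dH(v,w_q)+O(1)$.
\item[(c)] For $v\in W(q,p)$, we have $b(q^{-1}\pi v)\ge\max(-T_q,\,T_q-|p|)-O(1)$. If $|p|\ge c$, this is an equality up to $O(1)$, the geodesic of $v$ passes within $O(1)$ of $qpo$, and
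$$\mu^{ps}(W(q,p))\asymp e^{\delta(T_q-|p|)}.$$
\item[(d)] Every $\gamma\in\Gamma$ can be written $qp'\gamma'$, where $p'\in\Pi$, $b(q^{-1}\gamma o)=|\gamma'|+O(1)$, and either $|p'|<c$ or $h(\gamma o)=|p'|+|\gamma'|-T_q+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The geodesic $(\xi,q\omega)$ passes within $O(1)$ of $qo$, and $h+b\circ q^{-1}$ is constant along it. Hence $h(qo)=-T_q+O(1)$. Now (a) follows from (\ref{far}), since $q^{-1}\xi\in\CC$ and $\Pi o$ accumulates only at $\omega$. Statement (b) is (\ref{ham}).

For (c), choose $z\in(v^+,q\omega)$ within $O(1)$ of $qpo$. Then $\beta_{q\omega}(z,\pi w_q)=T_q+O(1)$. Put $e=\beta_{v^+}(z,\pi v)+\beta_\xi(z,\pi v)$. This is twice the Gromov product of $\xi$ and $v^+$ at $z$, so $e\ge0$. By (a),
$$\beta_{v^+}(z,\pi v)=T_q-|p|+e+O(1),\qquad 2\log\dH(v,w_q)=2T_q-|p|+e+O(1).$$
With (b), this gives the inequality. If $|p|\ge c$, then $(qp)^{-1}\xi$ is close to $\omega$ while $(qp)^{-1}v^+\in\D$. So the geodesic of $v$ passes near $qpo$, and $e=O(1)$. The estimate of the measure follows from the definition of $\mu^{ps}$, since $\nu_{qpo}(qp\D)=\nu_o(\D)>0$.

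For (d), write $q^{-1}\gamma=p'\gamma'$ with $\gamma'o\in\CC$. By (\ref{far}), $b(\gamma'o)=|\gamma'|+O(1)$. If $|p'|\ge c$, then $p'^{-1}o$ and $p'\CC$ lie in a fixed compact neighbourhood of $\omega$ disjoint from $\CC$. Applying (\ref{far}) twice gives $h(\gamma o)-h(qo)=|p'\gamma'|+O(1)=|p'|+|\gamma'|+O(1)$.
\end{proof}

In dimension two, the {\em sign} of $p_0^m$ is the sign of $m$. The next lemma says that an arc issued from $u$ cannot reach the middle of a passage without going through its beginning.

\begin{lem}[dimension two]\label{order}
Let $k\ge0$. All but finitely many $q\in Q$ with $T_q\ge k+c$ have the following property. Let $I$ be an arc which contains $u$ and meets $W(q,p)$. Then, for one of the two signs, $I$ contains $W(q,p')$ for all $p'$ of this sign with $T_q-k\le|p'|<|p|$.
\end{lem}

\begin{proof}
Suppose that $u=w_q$, or that $u\in W(q,p_1)$ with $|p_1|\ge T_q-k$. Then $b(q^{-1}\pi u)\le k+O(1)$ by Lemma \ref{cusp}(c). By (\ref{locfin}), this happens for finitely many $q$ only.

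For the other $q$, the point $y=q^{-1}u^+$ lies in $[m_1,m_1+1)$ with $|p_0^{m_1}|<T_q-k$. Write $p=p_0^m$; we may assume $|m|>|m_1|$. The points $q^{-1}v^+$, $v\in I$, form an interval of the circle $\R\cup\{\omega\}$. This interval contains $y$, meets $[m,m+1)$, and avoids the point $q^{-1}\xi\in[0,1)$. It therefore contains every $[m',m'+1)$ with $|m_1|<|m'|<|m|$ that lies on the same side of $q^{-1}\xi$ as $y$.
\end{proof}

\section{Equidistribution of general averages}\label{sec2}

\begin{theo}\label{thmratio}
Let $S$ be a geometrically finite surface all of whose cusps satisfy {\rm(D)}. Then $\Gamma$ is divergent. Let $u\in\E_R$, let $(I_n)$ be a recurrent sequence of arcs containing $u$, and let $\alpha$ be a Haar system. For all $\psi,\varphi\in C_c(T^1S)$ with $\int\varphi\,d(\mu\circ\alpha)\ne0$,
$$\lim_{n\to\infty}\frac{\int_{I_n}\psi\,d\alpha}{\int_{I_n}\varphi\,d\alpha}
=\frac{\int\psi\,d(\mu\circ\alpha)}{\int\varphi\,d(\mu\circ\alpha)}.$$
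\end{theo}

We first prove a convergence criterion that does not depend on the dimension, and then check it for arcs. Put $J_t=[t-3c,t+3c]$ and $\Gamma_k=\{\gamma\in\Gamma:5c\le|\gamma|\le k\}$. For each cusp, put
$$\lambda_k=\liminf_{R\to\infty}\sum_{\gamma\in\Gamma_k}\frac{A(R-|\gamma|)}{A(R)}.$$
Each term of the sum is at most $1$, so (D) means that $\lambda_k\to\infty$.

\subsection{A criterion for convergence}

\begin{prop}\label{crit}
Assume {\rm(D)} for all cusps, and the hypothesis of Theorem \ref{class}. Let $\sigma_n$ be Radon measures on $\HH$ carried by $\Lambda\times\R$, with $\sigma_n(\K)\to\infty$ for some compact $\K$. Suppose that the following hold, where $O(1)$ means bounded in $n$.
\begin{enumerate}
\item[(I)] For $\gamma\in\Gamma$ and $f\ge0$ in $C_c(\HH)$, we have $\sigma_n(f\circ\gamma)=(1+o(1))\,\sigma_n(f)+O(1)$.
\item[(II)] There is $C$ such that, for every cusp $\omega$, all $s$ and $k$, and every neighbourhood $U$ of $\omega$, some neighbourhood $U'$ of $\omega$ satisfies
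$$\lambda_k\,\sigma_n(U'\times[s,s+1])\le C\sum_{\gamma\in\Gamma_k}\sigma_n(U\times J_{s-|\gamma|})+O(1).$$
\end{enumerate}
Then $\Gamma$ is divergent, $N_n:=\sigma_n(\K_0)\to\infty$, and $\sigma_n/N_n\to\mu/\mu(\K_0)$ vaguely.
\end{prop}

\begin{proof}
{\em Step 1: local boundedness.} Call a point of $\Lambda\times\R$ {\em controlled} if it has a neighbourhood $V$ with $\sigma_n(V)=O(N_n+1)$. The set of controlled points is open, is $\Gamma$-invariant by (I), and contains $\Lambda\times(-s_0,s_0)$. By Lemma \ref{walk}, it contains $\Lambda_R\times\R$ and all the points $(\omega,t)$ with $t<s_0$.

Suppose that $(\omega,t)$ is not controlled, with $t$ minimal. Take $s=t-1/2$, and $k$ with $\lambda_k>0$. For $\gamma\in\Gamma_k$ the interval $J_{s-|\gamma|}$ lies below $t$. By compactness, the right side of (II) is $O(N_n+1)$ when $U$ is small enough. So $(\omega,t)$ is controlled, a contradiction.

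Thus every point is controlled, and $\sigma_n(\K)=O(N_n+1)$ for every compact $\K$. In particular $N_n\to\infty$, and the sequence $\sigma_n/N_n$ is vaguely relatively compact. Let $\sigma$ be one of its limits. It is a Radon measure carried by $\Lambda\times\R$. It is invariant by (I), and $\sigma(\K_0)\ge1$.

\smallskip
{\em Step 2: a convergent series.} Fix a cusp and put $\sigma^\omega(J)=\sigma(\{\omega\}\times J)$. We claim that for every $s$,
\begin{equation}\label{series}
\sum_{\gamma\in\Gamma}\sigma^\omega(J_{s-|\gamma|})<\infty .
\end{equation}
We have $\gamma^{-1}(\omega,t)=(\gamma^{-1}\omega,\,t+b(\gamma o))$. So, by invariance, every compact interval $J$ satisfies
\begin{equation}\label{cosets}
\sum_{\gamma\in\Pi\backslash\Gamma}\sigma^\omega\big(J-b(\gamma o)\big)\le\sigma(\partial X\times J)<\infty .
\end{equation}
Choose $\eta\in\Gamma\setminus\Pi$ and an open neighbourhood $V$ of $\omega$ in $\overline X$ with $V\cap\eta V=\emptyset$. For each $\gamma$, choose $\gamma'\in\{\gamma,\eta\gamma\}$ with $\gamma'o\notin V$. By (\ref{far}), $b(\gamma'o)=|\gamma|+O(1)$. The map $\gamma\mapsto\Pi\gamma'$ has fibres of bounded size, because $\Pi$ acts properly on $\overline X\setminus\{\omega\}$ and $\overline X\setminus V$ is compact. So (\ref{series}) follows from (\ref{cosets}) with $J$ large enough.

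\smallskip
{\em Step 3: closed horocycles have no mass.} Divide (II) by $N_n$ and pass to the limit, with $U$ closed. Then let $U$ shrink to $\omega$. This gives
$$\lambda_k\,\sigma^\omega\big((s,s+1)\big)\le C\sum_{\gamma\in\Gamma_k}\sigma^\omega(J_{s-|\gamma|}).$$
By (\ref{series}) the right side is bounded in $k$, whereas $\lambda_k\to\infty$. Hence $\sigma^\omega=0$.

It follows that $\sigma$ gives full measure to $\Lambda_R\times\R$. By Theorem \ref{class}, $\Gamma$ is divergent and $\sigma$ is a multiple of $\mu$. Since $\mu(\partial\K_0)=0$, we have $\sigma(\K_0)=1$, which determines $\sigma$.
\end{proof}

\subsection{The case of arcs}\label{s22}

\begin{proof}[Proof of Theorem \ref{thmratio}]
By Lemma \ref{ends}, it is enough to check (II) for $\sigma_n=\sigma_{I_n}$. Fix $\omega$, $s$, $k$ and $U$, with $\lambda_k>0$. We compare the two sides coset by coset.

We only deal with elements $qp$ for which $|p|\ge c$ and $h(qpo)$ lies in a bounded interval. By Lemma \ref{cusp}(c), the vector $v_{qp}$ and all the vectors of $W(q,p)$ are then based at bounded distance from $qpo$. By Lemma \ref{ends}, at the cost of an error $O(1)$, we may replace the condition $v_{qp}\in I_n$ by $W(q,p)\subset I_n$.

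Let $q\in Q$ be such that some $qp$ is counted in $\sigma_n(U'\times[s,s+1])$. Put $R_q=T_q+s+1+c$. By Lemma \ref{cusp}(a),
$$R_q-3c\le|p|\le R_q .$$
So the coset $q\Pi$ contributes at most $A(R_q)$ to this measure. Taking $U'$ small makes $|p|$, and hence $R_q$ and $T_q$, as large as we wish. We apply Lemma \ref{order} with $k+|s|$ in place of $k$. Its finitely many exceptions contribute $O(1)$, and we discard them.

For $\gamma\in\Gamma_k$, consider the $p'\in\Pi$ with
$$R_q-|\gamma|-c<|p'|\le R_q-|\gamma| .$$
They satisfy $T_q-k-|s|\le|p'|<|p|$. By Lemmas \ref{shell} and \ref{order}, at least $A(R_q-|\gamma|)/4$ of them have $W(q,p')\subset I_n$. For all of them, $h(qp'o)\in J_{s-|\gamma|}$ by Lemma \ref{cusp}(a), and $(qp')^{-1}\xi\in U$ because $|p'|$ is large. So the contribution of $q\Pi$ to the sum in (II) is at least
$$\frac14\sum_{\gamma\in\Gamma_k}A(R_q-|\gamma|)\ \ge\ \frac{\lambda_k}8\,A(R_q),$$
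since $R_q$ is large. Summing over $q$ gives (II) with $C=8$.
\end{proof}

\section{Equidistribution towards the Patterson--Sullivan measure}\label{sec3}

\begin{theo}\label{thmps}
Let $S$ be a geometrically finite surface all of whose cusps satisfy {\rm(G)}. Then $m_{PS}$ is finite. For every $u\in\E_R$, every recurrent sequence of arcs $I_n$ containing $u$, and every bounded continuous $\psi:T^1S\to\R$,
$$\lim_{n\to\infty}\frac1{\mu^{ps}(I_n)}\int_{I_n}\psi\,d\mu^{ps}=\frac1{\|m_{PS}\|}\int\psi\,dm_{PS}.$$
\end{theo}

Since (G) implies (D), Theorem \ref{thmratio} applies, and it remains to exclude loss of mass. For each cusp, put
$$F(R)=\sum_{p\in\Pi,\ |p|\ge R}e^{-\delta|p|}.$$
This is always finite. Indeed, by Lemma \ref{cusp}(b) and (c), for fixed $q$ the disjoint sets $W(q,p)$ with $|p|\ge c$ lie in a bounded part of the leaf, and their measures are comparable to $e^{\delta(T_q-|p|)}$.

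\begin{lem}\label{nondiv}
Under {\rm(G)} there are $\varepsilon,C>0$ with the following property. For each $u\in\E_R$ there is $C_u$ such that, for all large $N$ and all arcs $I\ni u$, the part of $I$ lying over $Y_N$ has $\mu^{ps}$-measure at most $Ce^{-\varepsilon N}\mu^{ps}(I)+C_u$.
\end{lem}

\begin{proof}
We treat one cusp at a time, and let $C$ denote various constants. With $s$ as in (G), put $\varepsilon=\delta-s$. For $T,t\ge0$,
$$F(T+t)\le\sum_{i\ge0}A(T+t+i+1)\,e^{-\delta(T+t+i)}\le Ce^{-\varepsilon t}e^{-\delta T}A(T).$$
Let $Y(q)=\{v\in H^+(u):b(q^{-1}\pi v)<-N\}$. By Lemma \ref{cusp}(c), if $Y(q)$ meets $W(q,p)$ then $T_q\ge N-O(1)$ and $|p|\ge T_q+N-O(1)$. The vector $w_q$ has no mass, since $\Gamma$ is divergent. Hence
$$\mu^{ps}(Y(q))\le Ce^{\delta T_q}F(T_q+N-O(1))\le Ce^{-\varepsilon N}A(T_q).$$

Apply Lemma \ref{order} with $k=c$. For its finitely many exceptions, the sets $Y(q)$ are bounded independently of $N$, by Lemma \ref{cusp}(b). They account for $C_u$.

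Let $q$ be any other element with $\mu^{ps}(I\cap Y(q))>0$. Then $I$ contains $W(q,p')$ for at least $A(T_q)/4$ elements $p'$ with $T_q-c<|p'|\le T_q$. Each of these sets has measure $\asymp1$ and is based within $O(1)$ of $qp'o$. As $q$ and $p'$ vary, they therefore overlap with bounded multiplicity. So $\sum_qA(T_q)\le C\mu^{ps}(I)$, the sum being over these $q$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmps}]
Recurrence and Lemma \ref{ends} give $\mu^{ps}(I_n)\to\infty$. The averages are probability measures on $\Omega$, and by Lemma \ref{nondiv} they form a tight sequence. By Theorem \ref{thmratio} with $\alpha=\mu^{ps}$, every limit is a probability measure proportional to $m_{PS}$.
\end{proof}

\section{Failure of equidistribution}\label{sec4}

\begin{theo}\label{thmconv}
Let $S$ be a geometrically finite surface with $\Gamma$ divergent.
\begin{enumerate}
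\item[(a)] Suppose that some cusp violates {\rm(D)}. For every Haar system with no vanishing $\alpha_h$, there are non-negative $\psi,\varphi\in C_c(T^1S)$ with $\int\varphi\,d(\mu\circ\alpha)>0$ such that (\ref{ratio}) fails for all $u$ in a residual subset of $\E$.
\item[(b)] Suppose that some cusp violates {\rm(G)}. For all $u$ in a residual subset of $\E$, there are radii $r_n\to\infty$ such that $M_{r_n,u}(\psi)\to0$ for every $\psi\in C_c(T^1S)$.
\end{enumerate}
Both residual sets can be taken inside $\E_R$.
\end{theo}

We fix the cusp in question. The two lemmas below do not use the dimension. The first one shows that a generic leaf passes through the cusp at prescribed depths.

\begin{lem}\label{baire}
Let $Z_k\subset[k,\infty)$, $k\ge1$, be unbounded sets. There is a residual subset of $\E$, contained in $\E_R$, whose vectors $u$ have the following property. For infinitely many $k$ there are $R\in Z_k$, $q\in Q$ and $r>0$ such that
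$$T_q=R+O(1),\qquad \log r=\tfrac12(R+k)+O(1),\qquad \dH(u,w_q)\le r/2,$$
$$\{v\in H^+(u):b(q^{-1}\pi v)\le k\}\subset B^+(u,r)\subset\{v\in H^+(u):b(q^{-1}\pi v)\le k+O(1)\}.$$
The implied constants do not depend on the sets $Z_k$.
\end{lem}

\begin{proof}
We work in the Baire space $\widetilde\E=\{u\in T^1X:u^-\in\Lambda\}$. If $u^-\ne\gamma\omega$, put $T(u,\gamma)=-b(\gamma^{-1}\pi w)$, where $w\in H^+(u)$ points to $\gamma\omega$. This is continuous in $u$, and it equals $T_q$ when $u^-$ is radial and $q\in Q\cap\gamma\Pi$. For a constant $c_1$ to be chosen, let $\mathcal O_n$ be the set of $u\in\widetilde\E$ for which there are $k\ge n$, $R\in Z_k$ and $\gamma\in\Gamma$ with
$$u^-\ne\gamma\omega,\qquad |T(u,\gamma)-R|<c_1,\qquad b(\gamma^{-1}\pi u)<k .$$
This set is open and $\Gamma$-invariant. We show that it is dense.

The vectors $u_0$ with $u_0^-=\gamma\omega$ for some $\gamma$ are dense in $\widetilde\E$. Fix such a vector, an integer $k\ge n$ with $k>b(\gamma^{-1}\pi u_0)$, and a radial point $\zeta\in\D$. Let $u_p$ be the vector with the same base point as $u_0$ and with $u_p^-=\gamma p^{-1}\zeta$. Then $u_p\to u_0$ as $|p|\to\infty$. For $u_p$, the representative of $\gamma\Pi$ is $q=\gamma p^{-1}$. So Lemma \ref{cusp}(a) gives, for $|p|$ large,
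$$T(u_p,\gamma)=|p|-h_{u_0}(\gamma o)+O(1).$$
The numbers $|p|$ have bounded gaps and $Z_k$ is unbounded. Hence, if $c_1$ is large enough in terms of $S$, then $u_p\in\mathcal O_n$ for arbitrarily large $|p|$.

Since $\Lambda$ is perfect and $\Lambda_P$ is countable, the vectors of $\bigcap_n\mathcal O_n$ with $u^-\in\Lambda_R$ form a residual set. Take such a $u$, with its $k$, $R$ and $q$. By Lemma \ref{cusp}(b), the set $\{b(q^{-1}\pi v)\le k\}$, which contains $u$, lies at distance less than $r/2$ from $w_q$ for a suitable $r=e^{(T_q+k)/2+O(1)}$. This gives the first inclusion. The ball $B^+(u,r)$ lies within $3r/2$ of $w_q$, so Lemma \ref{cusp}(b) also gives the second.
\end{proof}

Fix $\kappa>2\delta$ and put
\begin{equation}\label{kernel}
\theta_r(v)=\big(1+\dH(u,v)/r\big)^{-\kappa},
\end{equation}
so that ${\bf 1}_{B^+(u,r)}\le2^\kappa\theta_r$. Put $\K_1=\partial X\times[-s_0-1,s_0+1]$.

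\begin{lem}\label{bad}
Suppose that the cusp violates {\rm(D)}. There are a constant $C$ and a compact interval $J$ with the following property. For $u$ in a residual set there are $r_n\to\infty$ and $a_n\to\infty$ such that, for every neighbourhood $U$ of $\omega$ and all large $n$,
$$\sigma_{\theta_{r_n}}(\K_1)\le Ca_n,\qquad \sigma_{B^+(u,r_n)}(U\times J)\ge a_n/2 .$$
\end{lem}

\begin{proof}
Let $k,R,q,r$ be as in Lemma \ref{baire}, with $k$ large. The sets $Z_k$ will be chosen below. Let $\gamma$ satisfy $|h(\gamma o)|\le s_0+1$, and write $\gamma=qp\gamma'$ as in Lemma \ref{cusp}(d). Then either $|p|<c$ or $|p|\le R+c_2-|\gamma'|$, for a constant $c_2$ independent of the $Z_k$. Moreover $b(q^{-1}\pi v_\gamma)=|\gamma'|+O(1)$. By Lemma \ref{cusp}(b), $\dH(v_\gamma,w_q)\asymp re^{(|\gamma'|-k)/2}$. Since $\dH(u,w_q)\le r/2$, the weight $\theta_r(v_\gamma)$ is at most a constant times
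$$e_k(\gamma'):=\min\big(1,e^{-\kappa(|\gamma'|-k)/2}\big).$$
Therefore $\sigma_{\theta_r}(\K_1)$ is at most a constant times
$$\Sigma_k(R)=\sum_{\gamma'\in\Gamma}e_k(\gamma')\big(A(c)+A(R+c_2-|\gamma'|)\big).$$

Let $L<\infty$ be the supremum in (D), and let $Z_k$ be the set of $R\ge k$ with $\Sigma_k(R)\le(L+1)A(R+c_2)$. This set is unbounded. Indeed, $e_k$ is summable, so we can choose $k'$ with $\sum_{|\gamma'|>k'}e_k(\gamma')\le1/3$. By the definition of $L$, there are arbitrarily large $R$ with
$$\sum_{|\gamma'|\le k'}A(R+c_2-|\gamma'|)\le(L+1/3)A(R+c_2).$$
Finally, $A(c)\sum e_k\le A(R+c_2)/3$ for large $R$. This proves the first inequality, with $a_n=A(R+c_2)$.

By Lemma \ref{shell}, at least $a_n/2$ elements $p$ satisfy $R+c_2-c<|p|\le R+c_2$. For these, $h(qpo)$ lies in a fixed compact interval $J$, and $(qp)^{-1}\xi\in U$ once $k$ is large. Also $b(q^{-1}\pi v_{qp})\le|h(qpo)|\le k$, so $v_{qp}\in B^+(u,r)$. This proves the second inequality.
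\end{proof}

\begin{proof}[Proof of Theorem \ref{thmconv}(a)]
Choose $f_2\in C_c(\HH)$ with ${\bf 1}_{\K_0}\le f_2\le{\bf 1}_{\K_1}$. Since $\mu(\{\omega\}\times J)=0$, we can choose a non-negative $f_1\in C_c(\HH)$, equal to $1$ near $\{\omega\}\times J$, with
$$\mu(f_1)<\frac{\mu(f_2)}{2^{\kappa+1}C}.$$
Let $\theta$ be either ${\bf 1}_{B^+(u,r_n)}$ or $\theta_{r_n}$. Lemma \ref{bad} gives in both cases
\begin{equation}\label{fail}
\liminf_{n\to\infty}\frac{\sigma_\theta(f_1)}{\sigma_\theta(f_2)}\ge\frac1{2^{\kappa+1}C}>\frac{\mu(f_1)}{\mu(f_2)}.
\end{equation}
Also $\sigma_\theta(f_2)\to\infty$, by Lemma \ref{walk}. Take $\psi,\varphi\ge0$ with $\hat\psi=f_1$ and $\hat\varphi=f_2$, and apply Lemma \ref{ends}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmconv}(b)]
Put $Z_k=\{R\ge4k:F(R-2k)\le(1+1/k)F(R+2k)\}$. We first check that these sets are unbounded.

Otherwise there are $l>0$ and $0<\tau<1$ such that $F(R+l)\le\tau F(R)$ for all large $R$. For such $R$,
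$$(1-\tau)F(R)\le F(R)-F(R+l)\le e^{-\delta R}A(R+l).$$
By Lemma \ref{shell}, we get for $t\ge0$, with constants $C,C'$ independent of $R$ and $t$,
$$A(R+l+t)\le Ce^{\delta(R+t)}F(R+t)\le C'e^{\delta t}\tau^{t/l}A(R+l).$$
This is (G) for large $R$, and hence for all $R\ge0$ after changing the constant. That contradicts the hypothesis.

Now take $k,R,q,r$ as in Lemma \ref{baire}, with $k$ large. By Lemma \ref{cusp}(c), the ball $B^+(u,r)$ is covered, up to a $\mu^{ps}$-null set, by the $W(q,p)$ with $|p|\ge R-2k$. It contains those with $|p|\ge R+2k$, and these lie over $Y_k$. Hence, for a constant $C$,
$$M_{r,u}(T^1S\setminus Y_k)\le C\,\frac{F(R-2k)-F(R+2k)}{F(R+2k)}\le\frac Ck .$$
Since $Y_k$ leaves every compact set, the proof is complete.
\end{proof}

\section{Regular cusps and pinched curvature}\label{sec5}

For cusps with regular growth, our two conditions reduce to familiar ones.

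\begin{cor}\label{regular}
Suppose that each cusp satisfies $A_\Pi(R)\asymp e^{\delta_\Pi R}L_\Pi(R)$, where $L_\Pi(R+t)/L_\Pi(R)\to1$ as $R\to\infty$, for every $t$. Then {\rm(D)} holds for all cusps if and only if $\Gamma$ is divergent, and {\rm(G)} holds for a cusp if and only if $\delta_\Pi<\delta$.
\end{cor}

\begin{proof}
The lower limit in (D) is comparable to $\sum_{|\gamma|\le k}e^{-\delta_\Pi|\gamma|}$, uniformly in $k$. Since $\delta_\Pi\le\delta$, divergence of $\Gamma$ implies (D). The converse is part of Theorem \ref{thmratio}. Finally, $L_\Pi(R+1)/L_\Pi(R)\to1$ gives the inequality in (G) for every $s>\delta_\Pi$, and this inequality is impossible for $s<\delta_\Pi$.
\end{proof}

Cusps with $A_\Pi(R)\asymp e^{\delta R}R^{-\beta}$ occur in the exotic groups of \cite{DOP,Pe,Vi}. If all cusps are as in the corollary, one of them is of this type, and $\Gamma$ is divergent, then (\ref{ratio}) holds for every $u\in\E_R$, whether $m_{PS}$ is finite or not. At the same time, the averages $M_{r,u}$ lose all their mass along a sequence of radii for generic $u$.

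Suppose now that the curvature lies in $[-a^2,-1]$. Let $\ell(t)$ be the length of the closed horocycle $\Pi\backslash\{b=-t\}$. By \cite{DPPS} (see also \cite[\S2.2]{PS}),
\begin{equation}\label{length}
A(R)\asymp\frac1{\ell(R/2)},\qquad e^{-as}\le\frac{\ell(t+s)}{\ell(t)}\le e^{-s}\quad(s\ge0).
\end{equation}
In particular, (G) holds whenever $\delta>a/2$.

\begin{theo}\label{thmpinch}
On a finite area surface with curvature in $[-4,-1]$, every cusp satisfies {\rm(G)}. For every $a>2$, there is a finite area surface with curvature in $[-a^2,-1]$, with one cusp, such that $\delta_\Pi<\delta$ and {\rm(D)} fails.
\end{theo}

On the second surface, $\Gamma$ is divergent and $m_{PS}$ is finite, by the gap criterion of \cite{DOP}. So both parts of Theorem \ref{thmconv} apply to it.

\begin{proof}
Peign\'e and Sambusetti \cite[Theorem 1.2]{PS} proved that a finite area surface with pinched curvature at most $-1$ has $\delta\ge1$, with equality only if it is hyperbolic. If the curvature lies in $[-4,-1]$, then either $\delta>1$ and (G) holds with $s=1$, or $S$ is hyperbolic and (G) holds with $s=1/2$.

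Let $a>2$. Choose $a_0>1$, $0<\varepsilon<1$ and $a_1<a$ with $(1+\varepsilon)a_0<a_1/2$. Start from a once-punctured torus of finite area and constant curvature $-a_0^2$. Its critical exponent is $a_0$, and its cusp has the metric $dt^2+e^{-2a_0t}dx^2$, with $t\ge0$ and $x$ in a circle. Choose a smooth function $w:[0,\infty)\to[a_0,a_1]$, equal to $a_0$ near $0$, such that
$$|w'|\le\min(a_0^2-1,\ a^2-a_1^2),\qquad \int_0^tw\le(1+\varepsilon)a_0t\quad\text{for all }t,$$
and $w=a_1$ on intervals $[t_n-n,t_n]$ with $t_n\to\infty$. It suffices to add sufficiently sparse bumps to the constant $a_0$. Replace the metric of the cusp by
$$dt^2+\tau(t)^2dx^2,\qquad \tau(t)=\exp\Big(-\int_0^tw\Big).$$
The new surface is complete and has finite area. Its curvature in the cusp is $w'-w^2\in[-a^2,-1]$.

The new metric is at most the old one, so $\delta\ge a_0$. The map $(t,x)\mapsto((1+\varepsilon)t,x)$, extended by the identity, is homotopic to the identity and is $(1+\varepsilon)$-Lipschitz from the new metric to the old one. So $\delta\le(1+\varepsilon)a_0<a_1/2$.

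By (\ref{length}), $A(R)\asymp1/\tau(R/2)$. Hence $\delta_\Pi\le(1+\varepsilon)a_0/2<\delta$. Moreover $A(2t_n-j)\le Ce^{-a_1j/2}A(2t_n)$ for $0\le j\le2n$. So the supremum in (D) is at most $C\sum_\gamma e^{-a_1|\gamma|/2}$, which is finite.
\end{proof}

\section{Higher dimension}\label{sec6}

Let $S$ now have any dimension. We do not know how to control the boundary of a Hamenst\"adt ball in this generality, so we use the weights $\theta_r$ of (\ref{kernel}), with $\kappa>2\delta$.

\begin{theo}\label{thmdim}
Let $S$ be a geometrically finite manifold with curvature at most $-1$ and $\delta<\infty$, whose closed geodesics have lengths generating a dense subgroup of $\R$. If every cusp satisfies {\rm(D)}, then $\Gamma$ is divergent and
$$\lim_{r\to\infty}\frac{\int_{H^+(u)}\psi\,\theta_r\,d\alpha}{\int_{H^+(u)}\varphi\,\theta_r\,d\alpha}
=\frac{\int\psi\,d(\mu\circ\alpha)}{\int\varphi\,d(\mu\circ\alpha)}$$
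for every $u\in\E_R$, every Haar system, and all $\psi,\varphi\in C_c(T^1S)$ with $\int\varphi\,d(\mu\circ\alpha)\neq0$.

Conversely, suppose that $\Gamma$ is divergent and that some cusp violates {\rm(D)}. Then, for every Haar system with no vanishing $\alpha_h$, this convergence fails for a residual set of $u\in\E$.
\end{theo}

\begin{proof}
Fix $u\in\E_R$ and $r>0$. For $h(\gamma o)$ bounded, (\ref{ham}) shows that $\theta_r(v_\gamma)$ is at most a constant times $e^{-\kappa|\gamma|/2}$. So $\sigma_{\theta_r}$ is a Radon measure. By Lemma \ref{walk}, $\sigma_{\theta_r}(\K_0)\to\infty$ as $r\to\infty$. The triangle inequality gives
$$\theta_r(v)/\theta_r(w)\le\big(1+\dH(v,w)/r\big)^\kappa .$$
By (\ref{ham}), this ratio tends to $1$ uniformly over pairs of vectors based at bounded distance. This proves (I). It also shows that, for $\psi\ge0$,
$$\int_{H^+(u)}\psi\,\theta_r\,d\alpha=(1+o(1))\,\sigma_{\theta_r}(\hat\psi).$$
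The converse statement now follows from (\ref{fail}).

For the direct statement, it remains to check (II). Fix $\omega$, $s$, $k$ and $U$, with $\lambda_k>0$. As in \S\ref{s22}, we take $U'$ small, so that only cosets with $T_q$ large contribute to the left side. Every element $qp$ counted on either side has $h(qpo)$ bounded in terms of $s$ and $k$. So $b(q^{-1}\pi v_{qp})$ is bounded, and Lemma \ref{cusp}(b) gives
$$\dH(v_{qp},w_q)\le C_{s,k}\,e^{T_q/2}.$$
By (\ref{locfin}) and Lemma \ref{cusp}(b), we have $\dH(u,w_q)\ge2C_{s,k}e^{T_q/2}$ for all but finitely many of these $q$. The exceptions contribute $O(1)$.

For the other $q$, the weights $\theta_r(v_{qp})$ of the elements counted differ by a factor at most $3^\kappa$. With $R_q=T_q+s+1+c$, the coset $q\Pi$ has at most $A(R_q)$ elements counted in $U'\times[s,s+1]$. By Lemmas \ref{shell} and \ref{cusp}(a), it has at least $A(R_q-|\gamma|)/2$ elements counted in $U\times J_{s-|\gamma|}$, for each $\gamma\in\Gamma_k$. This gives (II) with $C=4\cdot3^\kappa$, and Proposition \ref{crit} concludes the proof.
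\end{proof}

\end{document}
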